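\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sm}{\mathsf{m}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
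\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Optimal H\"older Estimates for Fractional Backward Stochastic Partial Differential Equations with Random Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove Schauder estimates for nonlocal backward stochastic partial differential equations (BSPDEs) of any order $\alpha>0$, in any dimension and for any H\"older exponent $\beta>0$. All coefficients may be random, the jump measure may be singular, and the martingale integrand may enter through an operator of the critical order $\alpha/2$. In H\"older spaces with values in $L^p(\Omega;L^2(0,T))$, $1<p<\infty$, we obtain well-posedness with optimal exponents for both unknowns, under a parabolicity condition that we show to be sharp. These spaces admit a drift exactly when $\alpha\ge1$: for $\alpha<1$ the estimate is false, even for a drift that is constant in space. For bounded data we recover the full gain of $\alpha$ derivatives, with drift, whenever $\alpha+\beta>1$.
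\end{abstract}

\section{Introduction}
We study the Cauchy problem
\begin{equation}\label{eq}
\left\{\begin{aligned}
-\D u(t,x)&=\big[-\cA u+b\cdot\nabla u+\cM v+f\big](t,x)\,\D t-v(t,x)\cdot\D W_t,&& (t,x)\in[0,T)\times\R^d,\\
u(T,x)&=g(x),&& x\in\R^d,
\end{aligned}\right.
\end{equation}
where $W$ is an $n$-dimensional Brownian motion, $\cA$ is an operator of order $\alpha>0$, and $\cM$ has order at most $\alpha/2$. The coefficients are random, measurable in time and H\"older continuous in space. The basic example is
\begin{equation}\label{basic}
-\D u=\big[-a(-\Delta)^{\frac\alpha2}u+b\cdot\nabla u+cu+\sigma\cdot v+f\big]\D t-v\cdot\D W_t,\qquad u(T)=g.
\end{equation}

BSPDEs occur as adjoint equations in partially observed control (Zhou~\cite{Zhou}) and as Bellman equations for systems with random coefficients (Peng~\cite{Peng}). In both settings the leading coefficient is naturally random. For the Sobolev theory of second order equations we refer to Du, Qiu and Tang~\cite{DQT}.

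The H\"older theory began with Tang and Wei~\cite{TW}, who treated $\alpha=2$ with a deterministic leading coefficient. Ye, Li and Tang~\cite[Theorem 3.1]{YLT} extended it to~\eqref{basic}. For $d=1$, $\alpha\in(1,2]$, $\beta\in(2-\alpha,1)$ and deterministic $a$, they proved
\begin{equation}\label{old}
\|u\|_{\alpha+\beta,\cH^2}+\|u\|_{\beta,\cS^2}+\|v\|_{\beta,\cH^2}\le C\big(\|g\|_{\frac\alpha2+\beta,L^2}+\|f\|_{\beta,\cH^2}\big)
\end{equation}
in the notation of Section~\ref{sec:pre}. Random leading coefficients have been treated for $\alpha=2$. Zhao~\cite{Zhao} considered equations whose drift does not involve $v$. Recently Li, Tang and Ye~\cite{LTY} allowed a term in $\nabla v$ and proved estimates uniform in $(\omega,t)$ on the torus, for bounded data and for coefficients of $v$ and $\nabla v$ in $C^{1+\beta}$. We know of no Schauder estimate for nonlocal BSPDEs with a random leading coefficient.

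Forward SPDEs in H\"older spaces were studied by Du and Liu~\cite{DL}. For them it is known that the parabolicity condition can depend on the order of the moment \cite{BV,DLZ,WD}. For deterministic equations with drift and $\alpha<1$, Schauder estimates hold when $\alpha+\beta>1$; see Silvestre~\cite{Sil}, Chaudru de Raynal, Menozzi and Priola~\cite{CMP}, and Li and Zhao~\cite{LZ}.

We prove three results. Theorem~\ref{thm:main} extends~\eqref{old} to all $d$, $\alpha$, $\beta$ and all moments $p\in(1,\infty)$, with random coefficients and with a drift if $\alpha\ge1$. It also raises the exponent in the second and third norms of~\eqref{old} from $\beta$ to the optimal value $\frac\alpha2+\beta$. To our knowledge it is new even for $\alpha=2$, where it allows a term in $\nabla v$ with a coefficient that is only $C^\beta$. The deterministic theory suggests that a drift should be allowed whenever $\alpha+\beta>1$. Theorem~\ref{thm:sharp} shows that this is false in these spaces, and that our parabolicity condition cannot be relaxed. Theorem~\ref{thm:unif} shows that it is true in uniform norms, and thereby extends the estimate of~\cite{LTY} to every order $\alpha>0$.

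The proofs freeze the coefficients separately in each Littlewood--Paley block. Several ingredients come from earlier work. Zhao~\cite{Zhao} bounded frequency-localized random heat kernels by deterministic functions. The stochastic integrating factor in Fourier variables appears in~\cite{YLT,LTY}, and conditional energies of $v$ at the parabolic scale of each block were introduced in~\cite{LTY}. Freezing along the flow of the drift is used in~\cite{CMP,HWZ}. Our main new tool is Lemma~\ref{lem:kernel}, a stochastic version of Wiener's lemma. It bounds the conditional moments of the kernel of the integrating factor, and needs neither positivity of the kernel nor smoothness of the symbols.

Section~\ref{sec:pre} introduces the spaces and operators, Section~\ref{sec:main} states the results, and Section~\ref{sec:app} applies them to adjoint equations. The proofs are in Section~\ref{sec:proof}. The Appendix contains the auxiliary inequalities and the kernel estimate.

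\section{Preliminaries}\label{sec:pre}
\subsection{Notation and spaces}
Let $(\cF_t)$ be the augmented natural filtration of $W$. We write $\E_t=\E[\,\cdot\,|\cF_t]$, $\|\zeta\|_p=\|\zeta\|_{L^p(\Omega)}$ and $|\zeta|_{p,t}=(\E_t|\zeta|^p)^{1/p}$. Processes are progressively measurable and live on an interval $I=[t_0,t_1]\subset[0,T]$, which is $[0,T]$ unless stated otherwise. The spaces $\cH^p$, $\cS^p$ and $\cB_\tau$ have the norms
\[
\Big\|\Big(\int_I|h_t|^2\D t\Big)^{\frac12}\Big\|_p,\qquad
\Big\|\sup_{t\in I}|h_t|\Big\|_p,\qquad
\sup_{t\in I}\Big\|\Big(\E_t\int_t^{(t+\tau)\wedge t_1}|h_r|^2\D r\Big)^{\frac12}\Big\|_\infty ,
\]
respectively, and elements of $\cS^p$ have continuous paths. Thus $\cH^2$ is the space $\cL^2_{\mathbb F}(0,T)$ of~\cite{YLT}, and $\cB_T$ carries the BMO norm. The bounded processes form the space $\cL^\infty$. By the tower property,
\begin{equation}\label{windows}
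\|h\|_{\cB_\tau}\le\|h\|_{\cB_{\tau'}}\le(1+\tau'/\tau)^{1/2}\|h\|_{\cB_\tau},\qquad 0<\tau\le\tau'.
\end{equation}

Let $\hat h(\xi)=\int e^{-i\xi\cdot x}h(x)\D x$, and denote the inverse transform by $h^\vee$. Fix a smooth, radially nonincreasing $\chi$ with $\chi=1$ for $|\xi|\le1$ and $\chi=0$ for $|\xi|\ge2$. Put $\varphi_0=\chi$, $\varphi_j=\chi(2^{-j}\cdot)-\chi(2^{1-j}\cdot)$ for $j\ge1$, $\varphi_j=0$ for $j<0$, and
\[
\psi_j=\sum_{|i-j|\le1}\varphi_i,\qquad \tilde\psi_j=\sum_{|i-j|\le2}\varphi_i .
\]
Then $\psi_j=1$ on $\operatorname{supp}\varphi_j$ and $\tilde\psi_j=1$ on $\operatorname{supp}\psi_j$. Let $\Delta_j$ and $\Psi_j$ be the Fourier multipliers with symbols $\varphi_j$ and $\psi_j$. We write $S_j=\sum_{i\le j}\Delta_i$ and $h_j=\Delta_jh$.

For a Banach space $X$, let $C_b(X)$ be the space of bounded continuous maps $\R^d\to X$, with norm $\|h\|_{0,X}=\sup_x\|h(x)\|_X$. For $s>0$, the space $\cC^s(X)$ consists of the $h\in C_b(X)$ with
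\[
\|h\|_{s,X}:=\sup_{j\ge0}2^{js}\|h_j\|_{0,X}<\infty .
\]
For noninteger $s$ this is the H\"older space $C^s(\R^d,X)$ with an equivalent norm, derivatives being taken in $X$ as in~\cite{TW}. For integer $s$ it is the Zygmund space. We omit $X$ when $X=\R$, and we always use jointly measurable versions of random fields.

\subsection{Nonlocal operators}
A \emph{symbol} is a progressively measurable complex field $A(t,x,\xi)$ that is continuous in $\xi$ and satisfies $A(t,x,-\xi)=\overline{A(t,x,\xi)}$. Its dyadic kernels $k_j(t,x,\cdot)=(A(t,x,\cdot)\varphi_j)^\vee$ are real.

\begin{definition}
Let $m\ge0$, $s>0$ and $\theta\in(0,1]$. We write $A\in\Sigma(m,s,\theta)$, with constant $\Lambda$, if there are deterministic functions $H_j$ such that for all $(\omega,t,y)$
\[
\|k_j(t,\cdot,y)\|_s\le2^{jm}H_j(y),\qquad \int H_0\,\D y\le\Lambda,\qquad \int(1+2^j|y|)^\theta H_j(y)\,\D y\le\Lambda\quad(j\ge1).
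\]
\end{definition}

These classes increase with $m$ and decrease with $s$ and $\theta$. The operator with symbol $A$ is
\begin{equation}\label{op}
\cA h(t,x)=\sum_{j\ge0}\int k_j(t,x,y)\,\Psi_jh(t,x-y)\,\D y .
\end{equation}
Replacing $k_j(t,x,y)$ by $k_j(t,x_0,y)$ defines the frozen operator $\cA^{x_0}$. On a single block it is a convolution:
\begin{equation}\label{frozen}
\cA^{x_0}h_j=\tilde k_j(t,x_0,\cdot)*h_j,\qquad \tilde k_j:=\sum_{|i-j|\le2}k_i=(A\tilde\psi_j)^\vee .
\end{equation}

\begin{example}\label{ex:smooth}
Let $a\in\cC^s(\cL^\infty)$. Let $\ell(\xi)$ be constant, or smooth away from $0$ and homogeneous of a degree in $(0,m]$, with $\ell(-\xi)=\overline{\ell(\xi)}$. Then $a\ell\in\Sigma(m,s,1)$. For $j\ge1$ this follows by scaling, and for $j=0$ by summing over the dyadic annuli in $\{|\xi|\le2\}$. This covers differential operators and $a(-\Delta)^{m/2}$.
\end{example}

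\begin{example}\label{ex:stable}
Let $0<\alpha<2$, let $\nu$ be a measure with $\nu(|z|>r)\le\Lambda r^{-\alpha}$ for all $r>0$, and let $a(t,x,z)$ be a random field with $\|a(t,\cdot,z)\|_s\le\Lambda$. Consider
\[
-\cA h(x)=\int\big[h(x+z)-h(x)-\mathbf 1^{(\alpha)}(z)\,z\cdot\nabla h(x)\big]a(t,x,z)\,\nu(\D z),
\]
where $\mathbf 1^{(\alpha)}$ equals $0$, $\mathbf 1_{|z|\le1}$, $1$ for $\alpha<1$, $\alpha=1$, $\alpha>1$, respectively. For $\alpha=1$ assume also that $\int_{r<|z|\le R}z\,a(t,x,z)\,\nu(\D z)=0$ for $0<r<R$, so that the cutoff may be changed to $\mathbf 1_{|z|\le2^{-j}}$.

Take $h=\varphi_j^\vee$ and $w=2^j|z|$. In $L^1((1+2^j|x|)^{\alpha/2}\D x)$ the bracket has norm at most $C(w\wedge w^{\alpha/2})$, $C(w^2\wedge w^{1/2})$, $C(w^2\wedge w)$ in the three cases. Each of these has $\nu$-integral at most $C2^{j\alpha}$. Hence $A\in\Sigma(\alpha,s,\alpha/2)$. Moreover $\Re A\ge\lambda|\xi|^\alpha$ for some $\lambda>0$ if $\nu$ is a nondegenerate $\alpha$-stable measure, possibly singular, and $a$ has a positive lower bound.
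\end{example}

\section{Main results}\label{sec:main}
In~\eqref{eq}, $\cA$ has symbol $A$, and $\cM v=\sum_{k=1}^n\cM^kv^k$ has symbol $M=(M^1,\dots,M^n)$. A \emph{solution} is a pair for which the integrated form of~\eqref{eq} holds for each $x$, almost surely for all $t$.

\begin{assumption}\label{ass:reg}
For some $\theta\in(0,1]$ and $\Lambda\ge1$, we have $A\in\Sigma(\alpha,\beta,\theta)$ and $M^k\in\Sigma(\frac\alpha2,\beta,\theta)$ with constant $\Lambda$, and $\|b\|_{\beta,\cL^\infty}\le\Lambda$.
\end{assumption}

\begin{assumption}[Parabolicity with exponent $q$]\label{ass:par}
There is $\lambda>0$ such that, for all $(\omega,t,x)$ and $|\xi|\ge\Lambda$,
\[
\Re A-\frac{q-1}2|\Re M|^2-\frac12|\Im M|^2\ge\lambda|\xi|^\alpha .
\]
\end{assumption}

For $\cA u=-a^{ij}\partial_{ij}u$ and $\cM v=\rho^{ik}\partial_iv^k+\sigma\cdot v$, Assumption~\ref{ass:par} reduces, for every $q$, to the usual requirement that $2a-\rho\rho^\top$ be uniformly positive definite.

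\begin{theorem}\label{thm:main}
Let $d\ge1$, $\alpha>0$, $\beta>0$ and $1<p<\infty$. Let Assumptions~\ref{ass:reg} and~\ref{ass:par} hold with $q=\max\{2,\frac p{p-1}\}$, and let $b=0$ if $\alpha<1$. Then for all $f\in\cC^\beta(\cH^p)$ and $g\in\cC^{\frac\alpha2+\beta}(L^p(\Omega,\cF_T))$, equation~\eqref{eq} has a unique solution with
\begin{equation}\label{class}
u\in\cC^{\alpha+\beta}(\cH^p)\cap\cC^{\frac\alpha2+\beta}(\cS^p),\qquad v\in\cC^{\frac\alpha2+\beta}(\cH^p).
\end{equation}
It satisfies
\begin{equation}\label{est}
\|u\|_{\alpha+\beta,\cH^p}+\|u\|_{\frac\alpha2+\beta,\cS^p}+\|v\|_{\frac\alpha2+\beta,\cH^p}\le C\big(\|g\|_{\frac\alpha2+\beta,L^p}+\|f\|_{\beta,\cH^p}\big),
\end{equation}
where $C=C(d,n,\alpha,\beta,p,\theta,\lambda,\Lambda,T)$.
\end{theorem}

\begin{corollary}\label{cor}
Let $a,b,c,\sigma\in\cC^\beta(\cL^\infty)$ be random, with $a$ bounded below by a positive constant, and let $b=0$ if $\alpha<1$. Then the conclusion of Theorem~\ref{thm:main} holds for~\eqref{basic}, for every $p\in(1,\infty)$. Uniqueness holds in the larger class $\cC^{\alpha+\beta}(\cH^p)\times\cC^\beta(\cH^p)$.
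\end{corollary}

\begin{remark}
Corollary~\ref{cor} with $p=2$ contains~\eqref{old}. None of the three exponents on the left of~\eqref{est} can be raised. To see this, take $A=|\xi|^\alpha$, $M=0$, $b=0$, $f=0$, $N=2^j$ and $\kappa=N^\alpha\ge1/T$. Let
\[
u=\kappa^{1/2}e^{-\kappa(T-t)}\big(W^1_t-W^1_{T-1/\kappa}\big)\mathbf 1_{t\ge T-1/\kappa}\cos(Nx_1).
\]
This gives a solution for which $\|g\|_{s,L^p}$, $\|u\|_{s,\cS^p}$ and $\|v\|_{s,\cH^p}$ are comparable to $N^s$, while $\|u\|_{s,\cH^p}$ is comparable to $N^{s-\alpha/2}$.
\end{remark}

The two structural hypotheses of Theorem~\ref{thm:main} cannot be removed.

\begin{theorem}\label{thm:sharp}
Let $\beta>0$ and $1<p<\infty$.
\begin{enumerate}
\item[(i)] Let $0<\alpha<1$, $A=|\xi|^\alpha$, $M=0$ and $g=0$. There are a bounded drift $b(\omega,t)$, independent of $x$, and $f\in\cC^\beta(\cH^p)$ such that~\eqref{eq} has no solution in $\cC^s(\cH^p)\times C_b(\cH^p)$ for any
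\[
s>\max\Big\{1,\ \alpha+\beta-\frac{d(1-\alpha)}p\Big\}.
\]
In particular, if $\alpha+\beta>1$, there is no solution in the class~\eqref{class}.
\item[(ii)] Let $\alpha>0$, $n=1$, $b=0$, $A=a|\xi|^\alpha$ and $M=\rho|\xi|^{\alpha/2}$, with constants $a>0$ and $\rho\in\R$. The conclusion of Theorem~\ref{thm:main} holds if and only if $2a>(q-1)\rho^2$, where $q=\max\{2,\frac p{p-1}\}$.
\end{enumerate}
\end{theorem}

We do not know whether the loss $d(1-\alpha)/p$ in (i) is the largest possible. For bounded data there is no loss. To state this, put
\[
\alpha_*=(1-\alpha)^+,\qquad \tau_j=2^{-j\alpha}.
\]
Let $\mathfrak G$ be the set of adapted curves $\gamma:[0,T]\to\R^d$ with Lipschitz constant at most $\|\chi^\vee\|_{L^1}\|b\|_{0,\cL^\infty}$. For $v\in C_b(\cH^2)$ the blocks $v_j$ are smooth in $x$, and we set
\[
[v_j]_\tau=\sup_{\gamma\in\mathfrak G}\|v_j(\cdot,\gamma_\cdot)\|_{\cB_\tau},\qquad
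\|v\|_{\mathcal E}=\sup_{j\ge0}2^{j(\alpha+\beta-\alpha_*/2)}[v_j]_{\tau_j}.
\]
By~\eqref{windows}, $\|v\|_{\mathcal E}$ controls the norm of $v$ in $\cC^{\frac\alpha2+\beta-\frac{\alpha_*}2}(\cB_T)$.

\begin{theorem}\label{thm:unif}
Let $\alpha>0$, $\beta>0$ and $\alpha+\beta>1$. Let Assumptions~\ref{ass:reg} and~\ref{ass:par} hold with $q=2$. Suppose also that $M^k\in\Sigma(\frac\alpha2,\frac\alpha2+\beta,\theta_1)$, with constant $\Lambda$, for some $\theta_1\in(\alpha_*,1]$. Then for all $f\in\cC^\beta(\cL^\infty)$ and $g\in\cC^{\alpha+\beta}(L^\infty(\Omega,\cF_T))$, equation~\eqref{eq} has a unique solution with $u\in\cC^{\alpha+\beta}(\cS^\infty)$, $v\in C_b(\cH^2)$ and $\|v\|_{\mathcal E}<\infty$. It satisfies
\begin{equation}\label{estunif}
\|u\|_{\alpha+\beta,\cS^\infty}+\|v\|_{\mathcal E}\le C\big(\|g\|_{\alpha+\beta,L^\infty}+\|f\|_{\beta,\cL^\infty}\big),
\end{equation}
where $C=C(d,n,\alpha,\beta,\theta,\theta_1,\lambda,\Lambda,T)$.
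\end{theorem}

\begin{remark}
For~\eqref{basic}, the additional hypothesis is $\sigma\in\cC^{\frac\alpha2+\beta}(\cL^\infty)$. For differential operators with $\alpha=2$, $\beta\in(0,1)$ and periodic coefficients and data, the bound on $u$ is the main estimate of~\cite{LTY}. It is shown there that, in this case, the exponent $1+\beta$ for the coefficients of $\cM$ is optimal.
\end{remark}

\section{Application: Adjoint equations with controlled jump intensity}\label{sec:app}
Let $L$ be a rotationally invariant $\alpha$-stable process in $\R^d$, $0<\alpha<2$, and let $B$ be an independent Brownian motion. Consider the partially observed system
\[
\D X_t=b(t,X_t,\pi_t)\,\D t+a^{1/\alpha}(t,X_{t-},\pi_t)\,\D L_t,\qquad \D Y_t=h(t,X_t)\,\D t+\D B_t,
\]
with running cost $f(t,x,\pi)$ and terminal cost $g(x)$. All these functions are deterministic and measurable. The control $\pi$ is predictable for the filtration of $Y$, and $Y$ is a Brownian motion under the reference probability. The adjoint of the Zakai equation is
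\begin{equation}\label{adjoint}
-\D u=\big[-a^\pi(-\Delta)^{\frac\alpha2}u+b^\pi\cdot\nabla u+h\cdot v+f^\pi\big]\D t-v\cdot\D Y_t,\qquad u(T)=g,
\end{equation}
where $a^\pi(t,x)=a(t,x,\pi_t)$, and similarly for $b^\pi$ and $f^\pi$. Once the control acts on the jump intensity, $a^\pi$ is random, so~\eqref{adjoint} is not covered by~\cite{YLT}. Corollary~\ref{cor} and Theorem~\ref{thm:unif} give the following.

\begin{corollary}
Suppose that $a$ has a positive lower bound, and that $a,b,h,f$ are bounded in $\cC^\beta$ uniformly in time and in the control variable.
\begin{enumerate}
\item[(i)] If $\alpha\ge1$ and $g\in\cC^{\frac\alpha2+\beta}$, then~\eqref{adjoint} has a unique solution in the class~\eqref{class}, and~\eqref{est} holds for every $p\in(1,\infty)$.
\item[(ii)] If $\alpha+\beta>1$, $g\in\cC^{\alpha+\beta}$ and $h$ is bounded in $\cC^{\frac\alpha2+\beta}$, then~\eqref{adjoint} has a unique solution in the class of Theorem~\ref{thm:unif}, and~\eqref{estunif} holds.
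\end{enumerate}
In both cases the bounds are uniform over all controls.
\end{corollary}

\section{Proof of the main results}\label{sec:proof}
\subsection{Equations with space invariant coefficients}
\subsubsection{The random kernel and a representation formula}
Fix $j\ge3$, $t\in I$ and $q\ge2$. Let $\sa(r,y)\in\R$ and $\sm(r,y)\in\R^n$ be progressively measurable kernels. Suppose that, for a deterministic function $H$,
\begin{gather}
|\sa|\le2^{j\alpha}H(y),\qquad|\sm|\le2^{j\alpha/2}H(y),\qquad\int(1+2^j|y|)^\theta H(y)\,\D y\le\Lambda,\label{dom}\\
\Re\hat\sa-\frac{q-1}2|\Re\hat\sm|^2-\frac12|\Im\hat\sm|^2\ge\lambda2^{j\alpha}\quad\text{on }\operatorname{supp}\psi_j.\label{par}
\end{gather}
For $r\ge t$ define
\[
\Gamma_r(\xi)=\exp\Big(-\int_t^r\Big[\hat\sa+\frac12\sum_k(\hat\sm^k)^2\Big](r',\xi)\,\D r'+\int_t^r\hat\sm(r',\xi)\cdot\D W_{r'}\Big),\qquad K_r=(\psi_j\Gamma_r)^\vee .
\]
The following estimate is proved in Appendix~\ref{app:kernel}.

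\begin{lemma}\label{lem:kernel}
Let $0\le\delta<\theta$. There are constants $q_1>q$, $c>0$ and $C$, depending only on $d,n,q,\lambda,\Lambda,\theta,\delta$, and a deterministic function $G$, depending only on these parameters, $j$ and $H$, such that
\[
|K_r(y)|_{q_1,t}\le e^{-c2^{j\alpha}(r-t)}G(y),\qquad\int(1+2^j|y|)^\delta G(y)\,\D y\le C .
\]
For fixed $\mu>0$, the same holds uniformly in $\varepsilon\ge0$ if $\varepsilon(|\xi|^\mu\tilde\psi_j)^\vee$ is added to $\sa$.
\end{lemma}

\begin{lemma}\label{lem:rep}
In the setting of Lemma~\ref{lem:kernel}, let $\frac1p+\frac1q\le1$. Suppose that $w\in C_b(\cS^p)$ and $z,F\in C_b(\cH^p)$ satisfy $\Psi_jw=w$ and
\[
-\D w=(-\sa*w+\sm*z+F)\,\D r-z\cdot\D W_r\quad\text{on }[t,t_1],
\]
where $\sm*z=\sum_k\sm^k*z^k$. Then, for each $x$,
\begin{equation}\label{rep}
w(t,x)=\E_t\Big[(K_{t_1}*w(t_1))(x)+\int_t^{t_1}(K_r*F(r))(x)\,\D r\Big].
\end{equation}
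\end{lemma}

\begin{proof}
By It\^o's formula and the stochastic Fubini theorem,
\[
\D K_r=-\sa*K_r\,\D r+(\sm*K_r)\cdot\D W_r,\qquad K_t=\psi_j^\vee .
\]
Since $q\ge2$, Lemma~\ref{lem:kernel} gives $\|K(y)\|_{\cH^q}\le T^{1/2}G(y)$. The kernels $\sa$ and $\sm$ have deterministic integrable majorants, so the $\cH^q$ norms of $\sa*K(y)$ and $\sm*K(y)$ are also integrable in $y$. By the Burkholder--Davis--Gundy (BDG) inequality, so is $\|K(y)\|_{\cS^q}$.

Apply the product rule to $K_r(y)w(r,x-y)$. By these bounds and H\"older's inequality, its local martingale part is a martingale for almost every $y$. Its drift
\[
K_r(y)\,(\sa*w-\sm*z-F)(r,x-y)-(\sa*K_r)(y)\,w(r,x-y)+(\sm*K_r)(y)\cdot z(r,x-y)
\]
is integrable in $(\omega,r,y)$. Take $\E_t$ and integrate in $y$. The terms containing $\sa$ and $\sm$ cancel because convolution is commutative and associative. Since $K_t*w(t)=w(t)$, we obtain~\eqref{rep}.
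\end{proof}

\subsubsection{Existence for the model equation}
\begin{lemma}\label{lem:model}
Let $A=|\xi|^\alpha$, $M=0$, $b=0$, $f\in C_b(\cH^p)$ and $g\in C_b(L^p)$. For each $N$, equation~\eqref{eq} with data $(S_Nf,S_Ng)$ has a solution that belongs to the class~\eqref{class} for every $\beta>0$.
\end{lemma}

\begin{proof}
The kernel $k=(|\xi|^\alpha\chi(2^{-N-2}\xi))^\vee$ is integrable. Consider
\[
-\D u=(-k*u+S_Nf)\,\D t-v\cdot\D W_t,\qquad u(T)=S_Ng .
\]
By martingale representation and~\eqref{bsde2}, the Picard map is a contraction in $C_b(\cS^p)\times C_b(\cH^p)$ on short intervals. So there is a unique solution on $[0,T]$. The pair $S_{N+1}(u,v)$ solves the same equation and therefore equals $(u,v)$. Hence the spectrum of $(u,v)$ lies in $\{|\xi|\le2^{N+2}\}$, and $k*u=(-\Delta)^{\alpha/2}u$.
\end{proof}

\subsection{Equations with variable coefficients}
In this subsection the hypotheses of Theorem~\ref{thm:main} are in force. If $\alpha\ge1$, we replace $A$ by $A-ib\cdot\xi$. This symbol lies in $\Sigma(\alpha,\beta,\theta)$ and has the same real part, so we may assume that $b=0$. Fix $j_0\ge3$ with $2^{j_0-2}\ge\Lambda$.

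\subsubsection{H\"older estimate: freezing the coefficients}
\begin{proposition}\label{prop}
Every solution on an interval $I\subset[0,T]$ in the class~\eqref{class} satisfies~\eqref{est} on $I$, with $g=u(t_1)$ and with a constant independent of $I$.
\end{proposition}

\begin{proof}
Assume first that $|I|\le T_0$, where $T_0\le1$ will be chosen below. Put
\[
U=\|u\|_{\alpha+\beta,\cH^p},\qquad V=\|u\|_{\frac\alpha2+\beta,\cS^p}+\|v\|_{\frac\alpha2+\beta,\cH^p},\qquad \cN=\|g\|_{\frac\alpha2+\beta,L^p}+\|f\|_{\beta,\cH^p}.
\]
Let $\Phi=-\cA u+\cM v+f$. Then $-\D u_j=\Phi_j\,\D t-v_j\cdot\D W_t$, and $\|\Phi\|_{\beta,\cH^p}\le C(U+V+\cN)$ by Lemma~\ref{lem:comm}.

\emph{Step 1: $V$ is controlled by $U$.} Apply~\eqref{bsde1} to $u_j(\cdot,x)$ with $\kappa=L2^{j\alpha}$, multiply by $2^{j(\frac\alpha2+\beta)}$, and take the supremum over $j$ and $x$. This gives
\[
V\le C\big(\cN+L^{1/2}U+L^{-1/2}(U+V+\cN)\big).
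\]
Choosing $L$ large, we get
\begin{equation}\label{VU}
V\le C(U+\cN).
\end{equation}

\emph{Step 2: high frequencies.} Fix $0<\delta<\min\{\beta,\theta\}$, $j\ge j_0$ and $x_0\in\R^d$. Let $\sa$ and $\sm$ be the kernels~\eqref{frozen} of $\cA^{x_0}$ and $\cM^{x_0}$. They satisfy~\eqref{dom} and~\eqref{par} with constants independent of $j$ and $x_0$, and with $H$ independent of $x_0$. The pair $(u_j,v_j)$ solves the equation of Lemma~\ref{lem:rep} with
\[
F=f_j-(\Delta_j\cA u-\cA^{x_0}u_j)+(\Delta_j\cM v-\cM^{x_0}v_j).
\]
By~\eqref{comm2},
\begin{equation}\label{Fbound}
\|F(x_0-y)\|_{\cH^p}\le C2^{-j\beta}(1+2^j|y|)^\delta(\cN+Q),\qquad Q:=\|u\|_{\alpha+\beta-\delta,\cH^p}+\|v\|_{\frac\alpha2+\beta-\delta,\cH^p}.
\end{equation}
Let $p_1$ be the exponent conjugate to $q_1$. Since $q_1>q$, we have $1<p_1<\min\{2,p\}$. Extend $F$ by zero after $t_1$. Formula~\eqref{rep}, the conditional H\"older inequality and Lemma~\ref{lem:kernel} give
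\[
|u_j(t,x_0)|\le\int G(y)\Big[e^{-c2^{j\alpha}(t_1-t)}|g_j(x_0-y)|_{p_1,t}+\int_0^\infty e^{-c2^{j\alpha}r}|F(t+r,x_0-y)|_{p_1,t}\,\D r\Big]\D y .
\]
Take the $\cH^p$ norm. By Minkowski's inequality and Lemma~\ref{lem:stein}, applied for fixed $y$ and $r$,
\[
\|u_j(x_0)\|_{\cH^p}\le C\int G(y)\Big[2^{-j\alpha/2}\|g_j(x_0-y)\|_p+2^{-j\alpha}\|F(x_0-y)\|_{\cH^p}\Big]\D y .
\]
Together with~\eqref{Fbound}, this yields
\begin{equation}\label{high}
2^{j(\alpha+\beta)}\|u_j\|_{0,\cH^p}\le C(\cN+Q),\qquad j\ge j_0 .
\end{equation}

\emph{Step 3: low frequencies.} By~\eqref{bsde2}, every block satisfies
\[
\|u_j\|_{0,\cH^p}+\|v_j\|_{0,\cH^p}\le C\big(\cN+T_0^{1/2}(U+V)\big).
\]
Use this for $j\le J$, where $J\ge j_0$. For $j>J$, the weights in $Q$ are smaller than those in $U$ and $V$ by the factor $2^{-j\delta}$. Hence
\[
Q\le2^{-J\delta}(U+V)+C_J\big(\cN+T_0^{1/2}(U+V)\big),
\]
and by~\eqref{high},
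\[
U\le C2^{-J\delta}(U+V)+C_J\big(\cN+T_0^{1/2}(U+V)\big).
\]
Insert~\eqref{VU}, choose $J$ large, and then choose $T_0$ small. We obtain $U+V\le C\cN$.

For a general $I$, split it into at most $T/T_0+1$ intervals of length at most $T_0$ and proceed backwards. This is possible because $V$ controls $\|u(t_0)\|_{\frac\alpha2+\beta,L^p}$, which is the terminal norm for the next interval.
\end{proof}

\subsubsection{Wellposedness: the method of continuity}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Uniqueness and~\eqref{est} follow from Proposition~\ref{prop}. Let $\mathfrak S$ be the Banach space of pairs in the class~\eqref{class} such that $-\D u=\Phi\,\D t-v\cdot\D W_t$ for some $\Phi\in\cC^\beta(\cH^p)$. Its norm is the left side of~\eqref{est} plus $\|\Phi\|_{\beta,\cH^p}$. For $\tau\in[0,1]$ put
\[
A_\tau=\tau A+(1-\tau)|\xi|^\alpha,\qquad M_\tau=\tau M,\qquad \mathcal T_\tau(u,v)=\big(\Phi+\cA_\tau u-\cM_\tau v,\ u(T)\big).
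\]
These symbols satisfy both assumptions uniformly in $\tau$. By Lemma~\ref{lem:comm}, $\mathcal T_\tau$ is a bounded operator from $\mathfrak S$ to $\cC^\beta(\cH^p)\times\cC^{\frac\alpha2+\beta}(L^p)$, and it is affine in $\tau$. By Proposition~\ref{prop}, $\|(u,v)\|_{\mathfrak S}\le C\|\mathcal T_\tau(u,v)\|$ for all $\tau$.

The operator $\mathcal T_0$ is onto. Indeed, the data $(S_Nf,S_Ng)$ are bounded in the norms with parameter $\beta$ and converge to $(f,g)$ in the norms with parameter $\beta/2$. By Proposition~\ref{prop}, the solutions given by Lemma~\ref{lem:model} are bounded and convergent in the corresponding norms. Their limit solves the equation, and it lies in $\mathfrak S$ because the bounds pass to the limit block by block. By the method of continuity, $\mathcal T_1$ is an isomorphism.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Take $A=a|\xi|^\alpha-c$ and $M=\sigma$. Assumption~\ref{ass:reg} holds by Example~\ref{ex:smooth}. Since $c$ and $M$ are bounded, Assumption~\ref{ass:par} holds for every $q$ after enlarging $\Lambda$. A solution in the larger class has drift $\Phi\in\cC^\beta(\cH^p)$, so~\eqref{bsde1} with $\kappa=2^{j\alpha}$ places it in the class~\eqref{class}.
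\end{proof}

\subsection{Uniform estimates: proof of Theorem~\ref{thm:unif}}
Put $\mu=\alpha+\alpha_*=\max\{\alpha,1\}$ and fix $\delta$ with $\alpha_*<\delta<\min\{\beta,\theta_1\}$. Let $j_0$ be as above.

\subsubsection{A priori estimate: freezing along the flow}
We prove~\eqref{estunif} for every solution in the stated class, with $\cA$ replaced by $\cA+\varepsilon(-\Delta)^{\mu/2}$ and with a constant independent of $\varepsilon\in[0,1]$. The case $\varepsilon=0$ gives uniqueness. As before, it suffices to work on an interval $I$ with $|I|\le T_0\le1$ and $g=u(t_1)$. Put
\begin{gather*}
U=\|u\|_{\alpha+\beta,\cS^\infty},\qquad V=\|v\|_{\mathcal E},\qquad \cN=\|g\|_{\alpha+\beta,L^\infty}+\|f\|_{\beta,\cL^\infty},\\
Q=\|u\|_{\mu+\beta-\delta,\cS^\infty}+\sup_i2^{i(\frac\alpha2+\beta-\delta)}[v_i]_1 .
\end{gather*}
By~\eqref{windows}, $[v_i]_1\le C2^{-i(\frac\alpha2+\beta-\frac{\alpha_*}2)}V$. So the $i$-th terms in $Q$ are at most $C2^{-i(\delta-\alpha_*)}(U+V)$, and the supremum in $Q$ is at most $CV$.

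\emph{Step 1: moving frames.} For $\gamma\in\mathfrak G$ write $\bar h(r,x)=h(r,x+\gamma_r)$, with $\bar v$ defined as $\sum_j\bar v_j$. Translation commutes with $\Delta_j$, and the translated coefficients satisfy the same hypotheses. Since $\gamma+x\in\mathfrak G$ for every $x$, we have $\|\bar v_j\|_{0,\cB_\tau}\le[v_j]_\tau$. Write $\bar u_j(r,x)=\int\psi_j^\vee(x+\gamma_r-y)u_j(r,y)\,\D y$. The product rule and the stochastic Fubini theorem give
\begin{equation}\label{moving}
-\D\bar u_j=(\Phi'+\Phi'')\,\D r-\bar v_j\cdot\D W_r,
\end{equation}
where
\[
\Phi'=\Delta_j\big(-\bar\cA\bar u+\bar b\cdot\nabla\bar u+\bar f\big)-\varepsilon(-\Delta)^{\frac\mu2}\bar u_j-\dot\gamma\cdot\nabla\bar u_j,\qquad\Phi''=\Delta_j\bar\cM\bar v .
\]
Apply~\eqref{comm1} to $\bar\cM$ with $X=\cB_{\tau_j}$, $s=\frac\alpha2+\beta$ and $\epsilon=\beta-\delta$, freezing at the origin. Using~\eqref{windows} to compare neighbouring windows, we get
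\begin{equation}\label{Mcomm}
\|(\Delta_j\bar\cM\bar v-\bar\cM^0\bar v_j)(x)\|_{\cB_{\tau_j}}\le C2^{-j(\frac\alpha2+\beta)}(1+2^j|x|)^\delta\big(Q+2^{-j(\delta-\frac{\alpha_*}2)}V\big).
\end{equation}
Here $Q$ may be replaced by $CV$, because only its second term is used. Also $\|\bar\cM^0\bar v_j(0)\|_{\cB_{\tau_j}}\le C2^{j\alpha/2}[v_j]_{\tau_j}$. Combining these bounds, and applying Lemma~\ref{lem:comm} with $s=\beta-\alpha_*$ to $\Phi'$, we obtain
\begin{equation}\label{Phibound}
\|\Phi'\|_{0,\cL^\infty}\le C2^{-j(\beta-\alpha_*)}(U+\cN),\qquad\|\Phi''(0)\|_{\cB_{\tau_j}}\le C2^{-j(\frac\alpha2+\beta-\frac{\alpha_*}2)}V .
\end{equation}

\emph{Step 2: $V$ is controlled by $U$.} For $t\le t'$ in $I$, It\^o's formula for $\bar u_j(\cdot,0)^2$ gives
\begin{equation}\label{energy}
\E_t\int_t^{t'}|\bar v_j(r,0)|^2\D r\le\|u_j\|_{0,\cS^\infty}^2+2\|u_j\|_{0,\cS^\infty}\,\E_t\int_t^{t'}|\Phi'+\Phi''|(r,0)\,\D r .
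\end{equation}
For $t'\le t+\tau_j$, the last expectation is at most $C2^{-j(\alpha+\beta-\alpha_*)}(U+V+\cN)$ by~\eqref{Phibound}. Taking the supremum over $\gamma$, $t$ and $j$, we get $V^2\le CU(U+V+\cN)$. Hence
\begin{equation}\label{VU2}
V\le C(U+\cN).
\end{equation}

\emph{Step 3: high frequencies.} Fix $j\ge j_0$, $t\in I$ and $x_0\in\R^d$. Let $\gamma_r=x_0$ for $r\le t$ and $\dot\gamma_r=S_jb(r,\gamma_r)$ for $r>t$. The field $S_jb$ is Lipschitz in $x$, so this defines a curve in $\mathfrak G$.

Let $\sm$ be the kernel~\eqref{frozen} of $\bar\cM^0$. Split the kernel of $\bar\cA^0$ as $\sa+\sa^\sharp$, where $\sa$ is its restriction to $\{|y|\le R2^{-j}\}$. The tail $\sa^\sharp$ has a deterministic majorant with integral at most $CR^{-\theta}2^{j\alpha}$. So for all large $R$ the pair $(\sa,\sm)$ satisfies~\eqref{par} with $q=2$ and a constant independent of $R$.

Let $K$ be the kernel associated with $\sa+\varepsilon(|\xi|^\mu\tilde\psi_j)^\vee$ and $\sm$. We apply Lemma~\ref{lem:kernel} twice.
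\begin{enumerate}
\item[(a)] Condition~\eqref{dom} holds with exponent $\theta\wedge\theta_1$, uniformly in $R$. So $|K_r(y)|_{2,t}\le e^{-c2^{j\alpha}(r-t)}G(y)$ with $\int G\le C$, where $c$ and $C$ do not depend on $R$.
\item[(b)] Because $\sa$ is truncated, \eqref{dom} also holds with exponent $\theta_1$ and a constant depending on $R$. So $|K_r(y)|_{2,t}\le e^{-c_R2^{j\alpha}(r-t)}G_R(y)$ with $\int(1+2^j|y|)^\delta G_R\le C_R$.
\end{enumerate}

By~\eqref{moving}, Lemma~\ref{lem:rep} applies to $(\bar u_j,\bar v_j)$ with $p=2$ and $F=-\sa^\sharp*\bar u_j+F'+F''$. Here $F''=\Delta_j\bar\cM\bar v-\bar\cM^0\bar v_j$ and
\[
F'=\bar f_j-(\Delta_j\bar\cA\bar u-\bar\cA^0\bar u_j)+\big(\Delta_j(\bar b\cdot\nabla\bar u)-\bar b(r,0)\cdot\nabla\bar u_j\big)+(b-S_jb)(r,\gamma_r)\cdot\nabla\bar u_j .
\]
By~\eqref{comm2} and $|b-S_jb|\le C2^{-j\beta}$,
\[
\|F'(x)\|_{\cL^\infty}\le C2^{-j\beta}(1+2^j|x|)^\delta(\cN+Q).
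\]
Splitting $[t,t_1]$ into windows of length $\tau_j$ and using the Cauchy--Schwarz inequality on each, we have
\[
\int_t^{t_1}e^{-c_R2^{j\alpha}(r-t)}|F''(r,x)|_{2,t}\,\D r\le C_R2^{-j\alpha/2}\|F''(x)\|_{\cB_{\tau_j}},
\]
and the last norm is bounded in~\eqref{Mcomm}. In~\eqref{rep} at $x=0$, use (a) for the terminal term and for $\sa^\sharp*\bar u_j$, and use (b) for $F'$ and $F''$. The result is
\[
|u_j(t,x_0)|\le CR^{-\theta}\|u_j\|_{0,\cS^\infty}+C_R2^{-j(\alpha+\beta)}\big(\cN+Q+2^{-j(\delta-\frac{\alpha_*}2)}V\big),
\]
with $C$ independent of $R$. Fix $R$ such that $CR^{-\theta}\le\frac12$. Since $t$ and $x_0$ are arbitrary and $u_j$ has continuous paths,
\begin{equation}\label{high2}
2^{j(\alpha+\beta)}\|u_j\|_{0,\cS^\infty}\le C\big(\cN+Q+2^{-j(\delta-\frac{\alpha_*}2)}V\big),\qquad j\ge j_0 .
\end{equation}

\emph{Step 4: low frequencies.} Let $J\ge j_0$ and $j\le J$. For every curve in $\mathfrak G$, \eqref{Phibound} and~\eqref{windows} give
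\[
\E_t\int_t^{t_1}|\Phi'+\Phi''|(r,0)\,\D r\le C_JT_0^{1/2}(U+V+\cN).
\]
Taking $\E_t$ in~\eqref{moving} for constant curves, and then using~\eqref{energy}, we find
\[
\|u_j\|_{0,\cS^\infty}+[v_j]_1\le C_J\big(\cN+T_0^{1/2}(U+V)\big).
\]
Use this for the blocks $j\le J$ in $U$ and $Q$, and use~\eqref{high2} for $j>J$. We obtain
\[
U\le C2^{-J(\delta-\alpha_*)}(U+V)+C_J\big(\cN+T_0^{1/2}(U+V)\big).
\]
Insert~\eqref{VU2}, choose $J$ large, and then choose $T_0$ small. This gives $U+V\le C\cN$.

\subsubsection{Existence: vanishing viscosity}
Mollify $A,M,b,f,g$ in $x$ with a smooth, compactly supported probability density at scale $\varepsilon$, and add $\varepsilon(-\Delta)^{\mu/2}$ to $\cA$. Mollification preserves the hypotheses and their constants; for Assumption~\ref{ass:par} this is Jensen's inequality. The new equation is parabolic of order $\mu\ge1$, and its coefficients and data are smooth in $x$. Theorem~\ref{thm:main} with $p=2$ gives a solution $(u^\varepsilon,v^\varepsilon)$ that lies in $\cC^s(\cS^2)\times\cC^s(\cH^2)$ for all $s$.

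We check that it belongs to the class of Theorem~\ref{thm:unif}. For $E\in\cF_t$, apply Proposition~\ref{prop} on $[t,T]$ to $\mathbf 1_E(u^\varepsilon,v^\varepsilon)$. The norms of the data are at most $C_{s,\varepsilon}\PP(E)^{1/2}$. Since $E$ is arbitrary,
\[
|u^\varepsilon_j(t,x)|^2+\E_t\int_t^T|v^\varepsilon_j(r,x)|^2\D r\le C_{s,\varepsilon}2^{-2js}\qquad\text{for all }s>0 .
\]
For $\gamma\in\mathfrak G$ and $r\ge t$, the distance $|\gamma_r-\gamma_t|$ is bounded. The identity $v_j^\varepsilon=\Psi_jv_j^\varepsilon$ therefore gives
\[
|v_j^\varepsilon(r,\gamma_r)|^2\le C2^{jd}\int(1+|\gamma_t-y|)^{-d-1}|v_j^\varepsilon(r,y)|^2\,\D y .
\]
Hence $\|u^\varepsilon\|_{\alpha+\beta,\cS^\infty}+\|v^\varepsilon\|_{\mathcal E}<\infty$. By the a priori estimate, \eqref{estunif} holds uniformly in $\varepsilon$.

Because $\alpha+\beta>\mu$ and $\beta>\alpha_*/2$, the series~\eqref{op} for $\cA u^\varepsilon$, $\nabla u^\varepsilon$, $(-\Delta)^{\mu/2}u^\varepsilon$ and $\cM v^\varepsilon$ converge absolutely in $C_b(\cH^2)$, uniformly in $\varepsilon$. Mollification changes $b$, $f$ and $g$ by $O(\varepsilon^\delta)$, and it changes each kernel by at most $C\varepsilon^\delta$ times its majorant. So $(u^\varepsilon,v^\varepsilon)$ solves the original equation~\eqref{eq} with data that converge to $(f,g)$ in $C_b(\cH^2)\times C_b(L^2)$.

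The family is bounded in $L^2(\Omega\times[0,T]\times\R^d)$ with weight $(1+|x|)^{-d-1}$. By Mazur's lemma, there are convex combinations $(u^l,v^l)$ of pairs with $\varepsilon\le1/l$ that converge in this space. They obey the same bounds, and they solve~\eqref{eq} with data tending to $(f,g)$. By the Cauchy--Schwarz inequality, each of their blocks converges in $\cH^2$ at every point and along every curve in $\mathfrak G$. By dominated convergence, $v^l(x)$, $\cA u^l(x)$, $b\cdot\nabla u^l(x)$ and $\cM v^l(x)$ converge in $\cH^2$ for every $x$. The equation then shows that $u^l(x)$ converges in $\cS^2$. The limit solves~\eqref{eq}, and it satisfies~\eqref{estunif} by Fatou's lemma. \qed

\subsection{Counterexamples: proof of Theorem~\ref{thm:sharp}}
\subsubsection{A drift when $\alpha<1$}
Let $\zeta$ be $\cF_{T/2}$-measurable and uniformly distributed on $[0,1]^d$. Put
\[
N_l=2^{l^2},\qquad h_l=N_l^{-\alpha},\qquad J_l=\big[T-2^{-l}T,\ T-2^{-l-1}T\big),
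\]
and consider only those $l\ge l_0\ge1$, where $l_0$ is so large that $8h_l\le|J_l|$. Place $\lfloor|J_l|/(4h_l)\rfloor$ consecutive periods of length $4h_l$ in $J_l$. On each period, let the function $\vartheta$ vanish on the first quarter, increase with slope $1$ on the second, equal $h_l$ on the third, and decrease with slope $-1$ on the fourth. Put $\vartheta=0$ elsewhere. Let $E_l$ be the union of the third quarters in $J_l$.

Set $\varphi=\chi-\chi(2\cdot)\ge0$ and $\eta=\varphi^\vee$. Define
\[
b(t)=\dot\vartheta(t)\zeta,\qquad f(t,x)=\sum_{l\ge l_0}c_l\mathbf 1_{E_l}(t)\,\eta\big(N_l(x-h_l\zeta)\big),\qquad c_l=N_l^{-\beta}(N_lh_l)^{d/p}.
\]
Both are adapted, and $|b|\le\sqrt d$. The $l$-th term of $f$ has spectrum in $\operatorname{supp}\varphi_{l^2}$. Since
\[
\E|\eta(N_l(x-h_l\zeta))|^p\le C(N_lh_l)^{-d},
\]
its $\cH^p$ norm is at most $CN_l^{-\beta}$ for every $x$. Hence $f\in\cC^\beta(\cH^p)$.

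Suppose that $(u,v)\in\cC^s(\cH^p)\times C_b(\cH^p)$ is a solution, with $s>1$. As $b$ does not depend on $x$, the pair $\Psi_{l^2}(u,v)$ solves the equation whose forcing is the $l$-th term of $f$. In this equation the operators act as convolutions with a deterministic integrable majorant, so its solution is unique by~\eqref{bsde2}. On $[T/2,T]$ the variable $\zeta$ is known, and the solution is found pathwise by the substitution $x\mapsto x+\vartheta(t)\zeta$:
\[
\Psi_{l^2}u(t,x)=c_l\int_t^T\mathbf 1_{E_l}(r)\Big[e^{-(r-t)(-\Delta)^{\alpha/2}}\eta(N_l\,\cdot)\Big]\big(x-\vartheta(t)\zeta\big)\,\D r .
\]
If $t$ lies in the first quarter of a period in $J_l$, then $\vartheta(t)=0$. At $x=0$ the semigroup term then equals
\[
(2\pi)^{-d}\int e^{-(r-t)|\xi|^\alpha/h_l}\varphi(\xi)\,\D\xi .
\]
This is positive for all $r\ge t$, and it is bounded below by a constant when $r-t\le3h_l$. Thus $\Psi_{l^2}u(t,0)\ge c\,c_lh_l$ on a set of times of measure at least $|J_l|/8$. It follows that
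\[
C N_l^{-s}\ge\|\Psi_{l^2}u(0)\|_{\cH^p}\ge c\,2^{-l/2}N_l^{-\alpha-\beta+d(1-\alpha)/p}.
\]
Letting $l\to\infty$ gives $s\le\alpha+\beta-d(1-\alpha)/p$, which proves (i).

\subsubsection{Necessity of the parabolicity condition}
Sufficiency in (ii) is Theorem~\ref{thm:main}. For necessity, take $g=0$ and $f=F(t)\cos(Nx_1)$ with $N=2^j$. The solution is $\cos(Nx_1)$ times the solution of a scalar BSDE. Rescale time by $N^\alpha$ and multiply the first unknown by $N^\alpha$. The BSDE becomes
\[
-\D Y=(-aY+\rho Z+F)\,\D t-Z\,\D W_t\quad\text{on }[0,S],\qquad Y_S=0,
\]
with $S=N^\alpha T$, and~\eqref{est} implies
\begin{equation}\label{scalar}
|Y_0|+\|Y\|_{\cH^p}\le C\|F\|_{\cH^p}.
\end{equation}
Since $N$ is arbitrary and $F$ may vanish on a final interval, \eqref{scalar} holds for every horizon $S$ with the same $C$. We have
\[
Y_t=\E_t\int_t^S\Gamma_{t,r}F_r\,\D r,\qquad\Gamma_{t,r}=e^{\rho(W_r-W_t)-(a+\rho^2/2)(r-t)}.
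\]
For integers $S$ put
\[
\Pi_S=\sum_{k=0}^{S-1}\E\,\Gamma_{0,k}^q=\sum_{k=0}^{S-1}e^{qk((q-1)\rho^2/2-a)}.
\]
It suffices to show that $\Pi_S$ is bounded, since this forces $2a>(q-1)\rho^2$.

If $p\le2$, take $F_r=\Gamma_{0,r}^{q-1}$. By independence of increments, $Y_0=c\,\Pi_S$. Since $p/2\le1$ and $(q-1)p=q$,
\[
\|F\|_{\cH^p}^p\le\sum_{k=0}^{S-1}\E\Big(\int_k^{k+1}F_r^2\,\D r\Big)^{p/2}=C\,\Pi_S .
\]
So~\eqref{scalar} gives $\Pi_S\le C\,\Pi_S^{1/p}$, and $\Pi_S$ is bounded.

If $p>2$, then $q=2$. Fix an integer $L$ and take $F_r=\int_{(r-L)^+}^r\Gamma_{t,r}\,\D t$. By Fubini's theorem and~\eqref{scalar},
\[
\E\int_0^SF_r^2\,\D r\le\E\int_0^SY_t\,\D t\le CS^{1/2}\|F\|_{\cH^p}.
\]
For $r\ge L$ the process $F$ is stationary and $L$-dependent, and all its moments are finite. Hence $S^{-1}\int_0^SF_r^2\,\D r\to\E F_L^2$ in $L^{p/2}$ as $S\to\infty$. Dividing by $S$, we find $\E F_L^2\le C^2$ for every $L$. On the other hand,
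\[
\E F_L^2\ge\sum_{k=0}^{L-1}\E\Big(\int_k^{k+1}\Gamma_{t,k+1}\,\D t\Big)^2\,\E\,\Gamma_{k+1,L}^2=c\,\Pi_L .
\]
So $\Pi_L$ is bounded in this case too. \qed

\appendix
\section*{Appendix}
\section{Two inequalities for processes}
The first lemma is a form of Stein's inequality for conditional expectations.

\begin{lemma}\label{lem:stein}
Let $1<p_1<\min\{2,p\}$. Every measurable process $h$, adapted or not, satisfies
\[
\Big\|\Big(\int_I|h_t|_{p_1,t}^2\,\D t\Big)^{1/2}\Big\|_p\le C\Big\|\Big(\int_I|h_t|^2\,\D t\Big)^{1/2}\Big\|_p .
\]
\end{lemma}

\begin{proof}
Put $\phi=|h|^{p_1}$, $a=p/p_1>1$, $b=2/p_1>1$ and $\Theta=(\int_I\phi_t^b\,\D t)^{1/b}$. For a random variable $\zeta\ge0$ write $\zeta^*=\sup_t\E_t\zeta$. The conditional H\"older inequality gives
\[
\Big(\int_I(\E_t\phi_t)^b\,\D t\Big)^{1/b}\le(\Theta^*)^{1-1/b}R^{1/b},\qquad R:=\int_I\E_t\big[\phi_t^b\Theta^{1-b}\big]\D t .
\]
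For every $\zeta\ge0$ we have $\E[R\zeta]\le\E[\Theta\zeta^*]$. Doob's inequality and duality give $\|R\|_a\le C\|\Theta\|_a$, and also $\|\Theta^*\|_a\le C\|\Theta\|_a$. H\"older's inequality finishes the proof.
\end{proof}

\begin{lemma}
Let $1<p<\infty$, $Y\in\cS^p$ and $Z,\Phi\in\cH^p$, with $-\D Y=\Phi\,\D t-Z\cdot\D W_t$ on $I$. There is $C=C(p,n)$ such that, for all $\kappa>0$,
\begin{align}
\|Y\|_{\cS^p}+\|Z\|_{\cH^p}&\le C\big(\|Y_{t_1}\|_p+\kappa^{1/2}\|Y\|_{\cH^p}+\kappa^{-1/2}\|\Phi\|_{\cH^p}\big),\label{bsde1}\\
\|Y\|_{\cS^p}+\|Z\|_{\cH^p}&\le C\big(\|Y_{t_1}\|_p+|I|^{1/2}\|\Phi\|_{\cH^p}\big).\label{bsde2}
\end{align}
\end{lemma}

\begin{proof}
We have
\[
Y_t=\E_t\Big[e^{-\kappa(t_1-t)}Y_{t_1}+\int_t^{t_1}e^{-\kappa(r-t)}(\Phi_r+\kappa Y_r)\,\D r\Big].
\]
The Cauchy--Schwarz and Doob inequalities give the bound for $Y$ in~\eqref{bsde1}. By It\^o's formula,
\[
\int_I|Z|^2\D t\le Y_{t_1}^2+\int_I(\kappa Y^2+\kappa^{-1}\Phi^2)\,\D t+2\Big|\int_IYZ\cdot\D W\Big| .
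\]
By the BDG inequality, the last term has $L^{p/2}$ quasinorm at most $C\|Y\|_{\cS^p}\|Z\|_{\cH^p}$. Young's inequality then gives the bound for $Z$.

The formula for $Y_t$ with $\kappa=0$ gives the bound for $Y$ in~\eqref{bsde2}. The bound for $Z$ follows from~\eqref{bsde1} with $\kappa=1/|I|$.
\end{proof}

\section{Commutator estimates}
\begin{lemma}\label{lem:comm}
Let $A\in\Sigma(m,s,\theta)$, $0<\delta<\min\{s,1\}$ and $\epsilon>0$. Let $X$ be $\cH^p$, $\cL^\infty$ or $\cB_\tau$. For $h\in\cC^{m+\epsilon}(X)$, the series~\eqref{op} converges absolutely in $C_b(X)$. The error $e=\Delta_j\cA h-\cA^{x_0}h_j$ satisfies
\begin{equation}\label{comm1}
\|e(x)\|_X\le C2^{-js}\|h\|_{m+\epsilon,X}+C2^{j(m-\delta)}(1+2^j|x-x_0|)^\delta\sum_{|i-j|\le5}\|h_i\|_{0,X},
\end{equation}
with $C$ independent of $X$, $j$, $x$ and $x_0$. In particular,
\begin{equation}\label{comm2}
\|e(x)\|_X\le C2^{-js}(1+2^j|x-x_0|)^\delta\|h\|_{m+s-\delta,X},
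\end{equation}
and $\|\cA h\|_{s,X}\le C\|h\|_{m+s,X}$.
\end{lemma}

\begin{proof}
The $i$-th term of~\eqref{op} has norm at most $C2^{-i\epsilon}\|h\|_{m+\epsilon,X}$, which gives the convergence. For fixed $i$ and $y$, put $a=k_i(t,\cdot,y)$ and $w=\Psi_ih(t,\cdot-y)$. Then $\|a\|_s\le2^{im}H_i(y)$, and $e=\sum_i\int e_{i,y}\,\D y$ with $e_{i,y}=\Delta_j(aw)-a(x_0)\Delta_jw$.

If $|i-j|\le4$, we write $e_{i,y}(x)=\int\varphi_j^\vee(z)[a(x-z)-a(x_0)]w(x-z)\,\D z$. This gives
\[
\|e_{i,y}(x)\|_X\le C2^{im}H_i(y)\,(2^{-j}+|x-x_0|)^\delta\|\Psi_ih\|_{0,X}.
\]
If $|i-j|\ge5$, then $\Delta_jw=0$ and $\Delta_j(wS_{j-4}a)=0$ by the Fourier supports. Hence $e_{i,y}=\Delta_j(w(a-S_{j-4}a))$, and
\[
\|e_{i,y}(x)\|_X\le C2^{-js}2^{im}H_i(y)\|\Psi_ih\|_{0,X}.
\]
Integrating in $y$ and summing in $i$ gives~\eqref{comm1}. The choice $\epsilon=s-\delta$ gives~\eqref{comm2}. For the last claim take $x_0=x$, and note that $\|\cA^{x_0}h_j\|_{0,X}\le C2^{jm}\|h_j\|_{0,X}$ by~\eqref{frozen}.
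\end{proof}

\section{Proof of Lemma~\ref{lem:kernel}}\label{app:kernel}
It suffices to bound $\|K_r(y)\|_{q_1}$ under $\PP(\,\cdot\,|E)$, uniformly over $E\in\cF_t$ with $\PP(E)>0$. Under this measure $W$ is still a Brownian motion after time $t$. Rescale space by $2^j$ and time by $2^{j\alpha}$, and write $\tau=2^{j\alpha}(r-t)$. The powers of $2^j$ then disappear from~\eqref{dom} and~\eqref{par}, and $\psi_j$ becomes a fixed function $\psi\in C_c^\infty$. Put $\varpi(y)=(1+|y|)^\delta$, which is a submultiplicative weight.

\emph{Step 1: decay at each frequency.} Let $q_2=q+\lambda/\Lambda^2$. The quantity $|\Gamma(\xi)|^{q_2}$ is the stochastic exponential of $q_2\int\Re\hat\sm\cdot\D W$ multiplied by
\[
\exp\Big(-q_2\int_0^\tau\Big[\Re\hat\sa-\frac{q_2-1}2|\Re\hat\sm|^2-\frac12|\Im\hat\sm|^2\Big]\D\tau'\Big).
\]
Since $|\hat\sm|\le\Lambda$, the bracket is at least $\lambda/2$ on $\operatorname{supp}\psi$. Hence
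\begin{equation}\label{decay}
\|\Gamma(\xi)\|_{q_2}\le e^{-\lambda\tau/2}\qquad\text{on }\operatorname{supp}\psi .
\end{equation}
Choose $N_0\ge2$ so large that the exponent defined by $1/q_1=1/q_2+3/N_0$ satisfies $q_1>q$. Put $\eta=\lambda/12$.

\emph{Step 2: the tail of the exponent.} By the stochastic Fubini theorem, $\Gamma=e^{\hat z}$, where
\[
z(y)=-\int_0^\tau\Big[\sa+\frac12\sum_k\sm^k*\sm^k\Big](\tau',y)\,\D\tau'+\int_0^\tau\sm(\tau',y)\cdot\D W_{\tau'} .
\]
Let $H'=H+H*H$, so that $\int(1+|y|)^\theta H'\le\Lambda+\Lambda^2$. A stochastic integral with bounded integrand is subgaussian, so for all $N\ge2$
\begin{equation}\label{zmom}
\|z(y)\|_N\le C(\tau+\sqrt{N\tau})\,H'(y).
\end{equation}
Split $z=z'+z''$ with $z''=z\mathbf 1_{|y|>R}$, and put $H''=H'\mathbf 1_{|y|>R}$. Apply Minkowski's and H\"older's inequalities, and use~\eqref{zmom} with $N=\ell N_0$. The $\ell$-fold convolution of $z''$ satisfies
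\[
\frac1{\ell!}\big\|(z'')^{*\ell}(y)\big\|_{N_0}\le\frac{(C(\tau+\ell))^\ell}{\ell!}(H'')^{*\ell}(y)\le C_1^\ell e^{\eta\tau}(H'')^{*\ell}(y).
\]
Here we used $x^\ell/\ell!\le\eta^{-\ell}e^{\eta x}$ with $x=\tau+\ell$. The constant $C_1$ does not depend on $R$, $\ell$ or $\tau$.

Since $\delta<\theta$, we can fix $R$, depending only on the stated parameters, such that $C_1\int\varpi H''\le\frac12$. Then $G''=\sum_{\ell\ge1}C_1^\ell(H'')^{*\ell}$ satisfies $\int\varpi G''\le1$. The random kernels $e_\pm=\sum_{\ell\ge1}(\pm z'')^{*\ell}/\ell!$ satisfy
\begin{equation}\label{tail}
e^{\pm\widehat{z''}}=1+\widehat{e_\pm},\qquad\|e_\pm(y)\|_{N_0}\le e^{\eta\tau}G''(y).
\end{equation}
In particular, $\|e^{-\widehat{z''}(\xi)}\|_{N_0}\le2e^{\eta\tau}$.

\emph{Step 3: the compactly supported part.} The function $\widehat{z'}$ is smooth. By~\eqref{zmom}, each of its derivatives has $L^N$ norm at most $C_N(1+\tau)$. Each derivative of $e^{\widehat{z'}}$ is the product of $\Gamma$, $e^{-\widehat{z''}}$ and a polynomial in the derivatives of $\widehat{z'}$. Let $1/q_3=1/q_2+2/N_0$. By~\eqref{decay}, \eqref{tail} and H\"older's inequality, the derivatives of $\psi e^{\widehat{z'}}$ of order at most $d+2$ have $L^{q_3}$ norm at most $Ce^{-\lambda\tau/2+2\eta\tau}$. Integrating by parts, we see that $K'=(\psi e^{\widehat{z'}})^\vee$ satisfies
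\[
\|K'(y)\|_{q_3}\le e^{-\lambda\tau/2+2\eta\tau}G'(y),\qquad G'(y)=C(1+|y|)^{-d-2}.
\]

\emph{Step 4: conclusion.} We have $K=K'+K'*e_+$. By H\"older's inequality and~\eqref{tail},
\[
\|K(y)\|_{q_1}\le e^{-\lambda\tau/4}\,(G'+G'*G'')(y),\qquad\int\varpi\,(G'+G'*G'')\le C .
\]
Undoing the scaling proves the first assertion.

Adding $\varepsilon(|\xi|^\mu\tilde\psi_j)^\vee$ to $\sa$ convolves $K_r$ with the deterministic kernel $(\tilde\psi_je^{-\varepsilon(r-t)|\xi|^\mu})^\vee$. Since $\tilde\psi_j$ is supported in an annulus, this kernel is bounded by $C2^{jd}(1+2^j|y|)^{-d-2}$, uniformly in $\varepsilon(r-t)\ge0$. Convolving $G$ with this bound proves the second assertion. \qed

\end{document}
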